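\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\al}{\mathrm{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Maximum Rank Distance Codes over\\Non-Cyclic Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum rank distance (MRD) codes are known to exist over every cyclic field extension. In this work, their existence over arbitrary extensions is investigated. It is proven that linearized Reed--Solomon codes over a residue field lift to MRD codes over ramified extensions, and that Gabidulin codes descend to dihedral extensions. The general existence question is then answered in the negative. For every $m\geq4$, there is a field of algebraic numbers that has extensions of degree $m$, none of which carries a linear MRD code of length $m$ and dimension between $2$ and $m-2$. For even $m$, this field has no linear MRD space of $m\times m$ matrices of distance between $3$ and $m-1$, even without linearity over an extension. In prime degree, the Galois groups that guarantee MRD codes of all dimensions are exactly the cyclic and dihedral ones. Finally, applications to global fields, local fields and Kummer extensions are given.
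\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{linear} space of $m\times n$ matrices over a field $K$, with $n\leq m$, whose non-zero elements have rank at least $d$, has dimension at most $m(n-d+1)$. Spaces attaining this Singleton bound are called maximum rank distance (MRD) codes. Delsarte \cite{delsarte} and Gabidulin \cite{gabidulin} constructed them over finite fields for all parameters. Their construction works whenever $K$ has a cyclic Galois extension $L$ of degree $m$ \cite{guralnick,roth96,alr}, and the resulting codes are $L$-linear subspaces of $L^n$. Some hypothesis on $K$ is necessary, since the bound is in general not attained over the real or complex numbers.

An arbitrary extension $L/K$ of degree $m$ gives MRD codes of distances $1$, $2$ and $n$, but much less is known for other distances. Augot, Couvreur, Lavauzelle and Neri \cite{acln} developed rank-metric codes over arbitrary Galois extensions. Their Reed--Muller-type codes for abelian groups are in general not MRD. In the recent survey \cite{survey}, the general existence theorem still assumes a cyclic extension, and the study of $L$-linear codes over general extensions is one of three proposed open directions. Its basic question is the following. \emph{Does every extension $L/K$ of degree $m$ carry $L$-linear MRD codes of length $m$ and every dimension?} One may also ask for less: is the Singleton bound attained by $K$-linear codes as soon as $K$ has an extension of degree $m$?

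In this work, we show that both answers are negative, and we identify large classes of non-cyclic extensions for which they are positive. In prime degree, the positive and negative results meet and give an exact criterion on the Galois group. We only consider lengths $n\leq m$. Longer codes over finite fields are a separate problem, see \cite{giannoni-neri}.

Our starting point is the method of Mart\'inez-Pe\~nas and Puchinger \cite{chain}. They obtain maximum sum-rank distance (MSRD) codes over finite chain rings by reducing to the residue field, where a bound on the roots of skew polynomials makes extended Moore matrices invertible. We apply this idea to valuation rings, whose ideals also form a chain. The new feature is ramification: the rank metric over $L$ degenerates to a \emph{sum-rank} metric over the residue field, with one block for each coset of the value group. Codes over valuation rings were studied from another point of view in \cite{valued}. For the converse results, we factor the determinant that detects the MRD property. This strategy goes back to Menichetti's work on division algebras \cite{menichetti}, and related arguments were used for MRD codes over large finite fields in \cite{bartoli-zhou}.

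The paper is organized as follows. Section \ref{sec prelim} recalls MRD codes and extended Moore matrices. In Section \ref{sec lift}, we lift linearized Reed--Solomon codes through a valuation (Theorem \ref{th lift}). In Section \ref{sec dihedral}, we treat dihedral extensions (Theorem \ref{th dihedral}). In Section \ref{sec divisor}, we attach a divisor to a code and prove the criterion in prime degree (Theorem \ref{th prime}). Section \ref{sec linear} answers the first question for every $m\geq4$ (Theorem \ref{th linear}), and Section \ref{sec matrix} answers the second for every even $m\geq4$ (Theorem \ref{th matrix}). Section \ref{sec applications} contains the applications.

Three cases remain open. We do not classify the Galois groups of composite degree that guarantee MRD codes, we do not decide the first question for all extensions of number fields, and we do not know whether Theorem \ref{th matrix} holds for odd $m\geq5$.

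\section*{Notation}

We write $[n]=\{1,\ldots,n\}$. Throughout, $L/K$ is a field extension of degree $m$. We fix an algebraic closure $K^{\al}$, and a subscript $\al$ denotes extension of scalars to $K^{\al}$. The absolute Galois group of $K$ is $\Gamma$. If $L/K$ is separable, $\Omega$ is the set of $K$-embeddings $L\to K^{\al}$, and \emph{the group of $L/K$} is the permutation group induced by $\Gamma$ on $\Omega$. We denote by $C_m$ and $D_m$ the groups of rotations and of all symmetries of a regular $m$-gon, acting on its vertices. A bar always denotes reduction to a residue field.

\section{Preliminaries on MRD Codes and Skew Polynomials} \label{sec prelim}

The \emph{rank} of $\mathbf{c}\in L^n$ is the $K$-dimension of the span of its entries. An \emph{$[n,k]$ code over $L/K$} is an $L$-subspace of $L^n$ of dimension $k$. For $n\leq m$, it is MRD if its minimum rank distance is $n-k+1$.

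\begin{definition}
We call $L/K$ an \emph{MRD extension} if it has an $[m,k]$ MRD code for every $k\in[m]$.
\end{definition}

The dimensions $1$, $m-1$ and $m$ always occur: take a basis of $L/K$ as generator matrix, take it as parity-check matrix, or take $L^m$. We will use the following standard criterion.

\begin{lemma} \label{lemma criterion}
Let $k\leq n\leq m$. A matrix $\mathbf{G}\in L^{k\times n}$ generates an $[n,k]$ MRD code if, and only if, $\mathbf{G}\mathbf{B}$ is invertible for every $\mathbf{B}\in K^{n\times k}$ of rank $k$.
\end{lemma}
\begin{proof}
A vector $\mathbf{u}\mathbf{G}$ has rank at most $n-k$ exactly when $\mathbf{u}\mathbf{G}\mathbf{B}=\mathbf{0}$ for some such $\mathbf{B}$.
\end{proof}

In particular, deleting columns of $\mathbf{G}$ preserves the MRD property as long as $k$ columns remain.

Now let $E/F$ be a cyclic extension with generator $\sigma$, where $E=F$ is allowed. For $a\in E^*$, set $N_0(a)=1$ and $N_i(a)=\sigma^{i-1}(a)\cdots\sigma(a)a$. A skew polynomial $P=\sum_iP_ix^i\in E[x;\sigma]$ defines the $F$-linear map
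$$P_a(\beta)=\sum_iP_i\,\sigma^i(\beta)N_i(a),\qquad \beta\in E.$$
The next bound is due to Lam and Leroy. It holds for pairwise non-conjugate elements, and elements with different norms are not conjugate.

\begin{lemma}[\cite{lam,lam-leroy,lrs}] \label{lemma roots}
If $a_1,\ldots,a_\ell\in E^*$ have pairwise distinct norms over $F$ and $P\neq0$, then
$$\sum_{b=1}^{\ell}\dim_F\ker(P_{a_b})\leq\deg(P).$$
\end{lemma}

For a fixed $k$, let $\mathbf{m}_a(\beta)\in E^k$ be the column vector with entries $\sigma^i(\beta)N_i(a)$, for $0\leq i<k$. It is $F$-linear in $\beta$. Matrices with such columns are the \emph{extended Moore matrices}, which generate the linearized Reed--Solomon codes \cite{lrs}.

\begin{lemma} \label{lemma moore}
Let $a_1,\ldots,a_\ell$ be as in Lemma \ref{lemma roots}. Let $\mathcal{B}_1,\ldots,\mathcal{B}_\ell\subseteq E$ be $F$-linearly independent sets, possibly empty, with $\sum_b|\mathcal{B}_b|=k$. Then the columns $\mathbf{m}_{a_b}(\beta)$, for $b\in[\ell]$ and $\beta\in\mathcal{B}_b$, form an invertible matrix.
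\end{lemma}
\begin{proof}
A non-zero vector in the left kernel would be a skew polynomial of degree less than $k$ contradicting Lemma \ref{lemma roots}.
\end{proof}

\section{Lifting Linearized Reed--Solomon Codes} \label{sec lift}

In this section, $v$ is a valuation of any rank on $L$. Let $R\subseteq S$ be the valuation rings of $K$ and $L$, with residue fields $\overline{K}\subseteq\overline{L}$. Set
$$e=[v(L^*):v(K^*)],\qquad f=[\overline{L}:\overline{K}].$$
Recall that $ef\leq m$. We assume that $\overline{L}/\overline{K}$ is cyclic, and we fix $\ell\in[e]$. If $\overline{K}$ is finite, we also assume that $\ell\leq|\overline{K}|-1$.

There exist $a_1,\ldots,a_\ell\in\overline{L}^*$ with distinct norms. Indeed, the norm is surjective if $\overline{K}$ is finite, and its image contains the infinitely many non-zero $f$th powers otherwise.

\begin{definition} \label{def lift}
Let $k\in[\ell f]$, and let $\beta_1,\ldots,\beta_f$ be a basis of $\overline{L}/\overline{K}$. Choose $y_1,\ldots,y_\ell\in L^*$ whose values lie in distinct cosets of $v(K^*)$. For $b\in[\ell]$, let $\mathbf{M}_b\in S^{k\times f}$ be any matrix with reduction
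$$\overline{\mathbf{M}}_b=\big(\mathbf{m}_{a_b}(\beta_1),\ldots,\mathbf{m}_{a_b}(\beta_f)\big).$$
The \emph{lifted linearized Reed--Solomon code} is the code generated by
$$\mathbf{G}=(y_1\mathbf{M}_1\,|\,\cdots\,|\,y_\ell\mathbf{M}_\ell)\in L^{k\times\ell f}.$$
\end{definition}

\begin{theorem} \label{th lift}
The code in Definition \ref{def lift} is an $[\ell f,k]$ MRD code over $L/K$. Hence $[n,k]$ MRD codes exist for all $k\leq n\leq\ell f$. If $\ell f=m$, then $L/K$ is an MRD extension.
\end{theorem}
\begin{proof}
Index the coordinates of $K^{\ell f}$ by pairs $(b,j)\in[\ell]\times[f]$, and write $\mathbf{x}^{(b)}\in K^f$ for the $b$th block of a column vector $\mathbf{x}$. We call $(b,j)$ a \emph{pivot} of $\mathbf{x}\neq\mathbf{0}$ if it minimizes $v(y_bx_{b,j})$.

Scale $\mathbf{x}$ by an element of $K^*$ so that $x_{b,j}=1$ at a pivot $(b,j)$. Then $\mathbf{x}^{(b)}\in R^f$. For $b'\neq b$, the entries of $(y_{b'}/y_b)\mathbf{x}^{(b')}$ have non-negative value. None has value zero, because $v(y_{b'})$ and $v(y_b)$ lie in distinct cosets. Therefore $y_b^{-1}\mathbf{G}\mathbf{x}\in S^k$, and its reduction is
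\begin{equation} \label{eq reduction}
\overline{\mathbf{M}}_b\overline{\mathbf{x}}^{(b)}=\mathbf{m}_{a_b}(\gamma),\qquad\text{where }\gamma=\sum_{i=1}^f\overline{x}_{b,i}\,\beta_i.
\end{equation}

Let $\mathbf{B}\in K^{\ell f\times k}$ have rank $k$. We choose a basis $\mathbf{x}_1,\ldots,\mathbf{x}_k$ of its column space recursively. Take as $\mathbf{x}_s$ any non-zero vector of that space that vanishes at the chosen pivots of $\mathbf{x}_1,\ldots,\mathbf{x}_{s-1}$. It exists, since these are only $s-1$ linear conditions. Choose a pivot $(b_s,j_s)$ of $\mathbf{x}_s$ and scale $\mathbf{x}_s$ as above.

For each $b$, the vectors $\overline{\mathbf{x}}_s^{(b)}$ with $b_s=b$ are in triangular form with respect to their pivots. Thus the corresponding elements $\gamma$ in (\ref{eq reduction}) are $\overline{K}$-linearly independent. By Lemma \ref{lemma moore}, the square matrix with columns $y_{b_s}^{-1}\mathbf{G}\mathbf{x}_s$ has invertible reduction. Its determinant is then a unit of $S$, so $\mathbf{G}\mathbf{B}$ is invertible. We conclude by Lemma \ref{lemma criterion}, deleting columns to obtain the shorter lengths.
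\end{proof}

The proof only uses that the reduced code is MSRD, so any MSRD code over $\overline{L}/\overline{K}$ with at most $e$ blocks lifts in the same way. For $\ell=1$, the argument is the reduction to the residue field used in \cite{chain}, and in \cite{alr} for cyclic number fields. For $f=1$, the code is a wrapped-around analogue of Roth's codes with an MDS code on each diagonal \cite{roth91}.

\begin{example}
Let $K=\mathbb{Q}$ and $L=\mathbb{Q}(i,\sqrt3)$. The Galois group is not cyclic, and no prime is inert. At the prime $3$, we have $e=f=2$ and $\overline{L}=\mathbb{F}_9$. The elements $1$ and $1+i$ have norms $1$ and $2$ in $\mathbb{F}_3$. With $y_1=1$ and $y_2=\sqrt3$, we obtain the $[4,2]$ MRD code generated by
$$\left(\begin{array}{cc|cc}1&i&\sqrt3&\sqrt3\,i\\1&-i&\sqrt3(1+i)&\sqrt3(1-i)\end{array}\right).$$
\end{example}

\section{Dihedral Extensions} \label{sec dihedral}

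The second construction needs no valuation. A reflection reverses the coefficients of a skew polynomial, and this allows a Gabidulin code to descend.

\begin{theorem} \label{th dihedral}
If $m\geq3$ and $L/K$ is separable with group $C_m$ or $D_m$, then it is an MRD extension.
\end{theorem}
\begin{proof}
The cyclic case is the classical one and follows from Lemmas \ref{lemma criterion} and \ref{lemma moore} with $\ell=1$. In the dihedral case, let $N$ be the normal closure of $L/K$. Its Galois group is generated by $\sigma$ of order $m$ and an involution $\tau$, with $\tau\sigma\tau=\sigma^{-1}$ and $L=N^\tau$. Set $K'=N^\sigma$.

Fix $k\in[m]$, and let $\mathcal{P}$ be the $k$-dimensional $N$-space of maps $P=\sum_{i<k}P_i\sigma^i$ with $P_i\in N$. The element $\tau'=\tau\sigma^{k-1}$ is an involution, and
$$\iota(P)=\tau\circ P\circ\tau'=\sum_{i<k}\tau(P_i)\,\sigma^{k-1-i}$$
defines a $\tau$-semilinear involution of $\mathcal{P}$. By Galois descent, its fixed space $\mathcal{P}^\iota$ has dimension $k$ over $L$.

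Let $U=N^{\tau'}$. If $P\in\mathcal{P}^\iota$ and $u\in U$, then $\tau(P(u))=\tau(P(\tau'u))=P(u)$, so $P(U)\subseteq L$. Since $\tau'\notin\langle\sigma\rangle$, we have $UK'=N$. Hence a $K$-basis $u_1,\ldots,u_m$ of $U$ is also a $K'$-basis of $N$. For $P\neq0$, Lemma \ref{lemma roots} applied to $N/K'$ gives
$$\dim_K\ker(P|_U)\leq\dim_{K'}\ker(P)\leq k-1.$$
Thus the vectors $(P(u_1),\ldots,P(u_m))$, for $P\in\mathcal{P}^\iota$, form an $[m,k]$ code of distance at least $m-k+1$.
\end{proof}

\section{The Determinantal Divisor of a Code} \label{sec divisor}

We now turn to non-existence. A field $K$ is \emph{pseudo algebraically closed} (PAC) if every geometrically integral variety over $K$ has a $K$-point. Such fields are infinite. We will use two results on them.
\begin{itemize}
\item Every algebraic extension of a PAC field is PAC \cite[Cor.~11.2.5]{fj}.
\item If $K_0$ is a countable Hilbertian field and $s\geq1$, then for almost all $s$-tuples in its absolute Galois group, with respect to the Haar measure, the fixed field of the tuple is PAC \cite[Th.~18.6.1]{fj}.
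\end{itemize}

\begin{lemma} \label{lemma field}
For every subgroup $G\leq S_m$, there is a PAC field $K$, algebraic over $\mathbb{Q}$, and a continuous surjection $\Gamma\to G$ under which every proper open subgroup of $\Gamma$ has a proper image.
\end{lemma}
\begin{proof}
Let $N_0/\mathbb{Q}$ be Galois with group $S_m$. The number field $K_0=N_0^G$ is countable and Hilbertian. The tuples in its absolute Galois group that restrict to a given generating tuple of $G$ form a set of positive measure. Hence one of them has a PAC fixed field $K_1$, and $K_1\cap N_0=K_0$.

By Zorn's lemma, there is an algebraic extension $K$ of $K_1$ that is maximal subject to $K\cap N_0=K_0$. It is PAC, and $\Gal(N_0K/K)=G$. By maximality, every proper finite extension of $K$ contains an element of $N_0\setminus K_0$. Therefore the corresponding open subgroup does not map onto $G$.
\end{proof}

Let $W$ be a $K$-space of dimension $m$, let $t\in[m-1]$, and let $Y=\Gr(t,W)$ be the Grassmannian, with tautological subbundle $\cS$. We recall some standard facts, see \cite{fulton}. Every effective divisor on $Y_{\al}$ is cut out by a form in the Pl\"ucker coordinates, which is unique up to a scalar as a section of some $\cO(\delta)$. We call $\delta$ the \emph{degree} of the divisor. Components of divisors always mean irreducible components over $K^{\al}$.

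\begin{lemma} \label{lemma no fixed}
Let $K$ be perfect and PAC. If an effective divisor on $Y$ has no $K$-point, then $\Gamma$ fixes none of its components.
\end{lemma}
\begin{proof}
A fixed component, with its reduced structure, descends to a geometrically integral variety over the perfect field $K$. It would then have a $K$-point.
\end{proof}

Let $U$ be another $K$-space of dimension $m$. We identify $K^{m\times m}$ with $W\otimes U$.

\begin{definition}
Let $\cC\subseteq W\otimes U$ be a $K$-linear MRD code of distance $t+1$, so that $V=(W\otimes U)/\cC$ has dimension $mt$. The quotient map induces a morphism
$$\mu:\cS\otimes U\longrightarrow V\otimes\cO$$
of vector bundles of rank $mt$ on $Y$. The \emph{determinantal divisor} $X_\cC$ is the zero divisor of $\det\mu$.
\end{definition}

At a point $\Lambda$ of $Y_{\al}$, the kernel of $\mu$ is $\cC_{\al}\cap(\Lambda\otimes U_{\al})$. If $\Lambda$ is $K$-rational, this kernel is zero, because $\cC$ has distance $t+1$. Since $\det\cS=\cO(-1)$, we conclude that \emph{$X_\cC$ is a divisor of degree $m$ without $K$-points.}

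Suppose now that $L/K$ is separable and that $\cC$ is an $[m,m-t]$ MRD code over $L/K$, with $W=L$ and $U=K^m$. Then $W_{\al}\cong(K^{\al})^\Omega$. This gives Pl\"ucker coordinates $p_I$, indexed by the $t$-subsets $I\subseteq\Omega$, and $\gamma(p_I)=\pm p_{\gamma I}$ for $\gamma\in\Gamma$. The \emph{weight} of a monomial $p_{I_1}\cdots p_{I_\delta}$ is the sum of the indicator vectors of $I_1,\ldots,I_\delta$. Its coordinates add up to $t\delta$.

\begin{lemma} \label{lemma weights}
In this setting, each component of $X_\cC$ is cut out by a linear combination of monomials of one weight. This weight is determined by the component, compatibly with the action of $\Gamma$. A component of degree $1$ is given by $p_I=0$ for a single $I$.
\end{lemma}
\begin{proof}
The torus $T=(L\otimes K^{\al})^*$ acts diagonally on $W_{\al}$. It preserves $\cC_{\al}$, since $\cC$ is $L$-linear, and hence it preserves the support of $X_\cC$. As $T$ is connected, it preserves each component. The form cutting out a component is thus an eigenvector of $T$. Monomials of different weights belong to different characters of $T$, and different Pl\"ucker coordinates have different weights. The claims follow.
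\end{proof}

We may now show that Theorem \ref{th dihedral} is sharp in prime degree.

\begin{theorem} \label{th prime}
Let $m\geq5$ be prime and let $G\leq S_m$ be transitive. The following are equivalent:
\begin{enumerate}
\item $G$ is $C_m$ or $D_m$, up to relabeling the points.
\item Every separable extension with group $G$ is an MRD extension.
\item Some extension with group $G$ of a perfect PAC field has an $[m,m-2]$ MRD code.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 implies Item 2 by Theorem \ref{th dihedral}. Item 2 implies Item 3 by Lemma \ref{lemma field}.

Assume Item 3, and let $\cC$ be such a code, so that $t=2$. Consider a $\Gamma$-orbit of components of $X_\cC$, consisting of $s$ components of degree $\delta$. Then $s\delta\leq m$, and $s>1$ by Lemma \ref{lemma no fixed}. The sum of their weights is $\Gamma$-invariant, hence constant on $\Omega$. Adding up its coordinates, we see that $m$ divides $2s\delta$. Since $m$ is an odd prime, $s=m$ and $\delta=1$.

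By Lemma \ref{lemma weights}, these components are given by $m$ pairs $I\subseteq\Omega$. The pairs are the edges of a $G$-invariant graph on $\Omega$. This graph is vertex-transitive with $m$ vertices and $m$ edges, so it is a union of cycles of equal length. As $m$ is prime, it is an $m$-gon. Thus $G$ is a transitive subgroup of $D_m$, which is $C_m$ or $D_m$.
\end{proof}

\section{Extensions without MRD Codes} \label{sec linear}

The smallest counterexample may be checked by hand.

\begin{example}
Let $K$ be the quadratic closure of $\mathbb{Q}$. A rational quartic with Galois group $S_4$ has group $A_4$ over $K$, so it defines an extension $L/K$ of degree $4$. For $\mathbf{G}\in L^{2\times4}$, the element $\det(\mathbf{G}\mathbf{B})\in L$ is a $K$-linear function of the Pl\"ucker vector of $\mathbf{B}$, which lies in $K^6$. The kernel of this function has dimension at least $2$. Since $K$ is quadratically closed, it contains a non-zero point of the Klein quadric. By Lemma \ref{lemma criterion}, there is no $[4,2]$ MRD code over $L/K$.
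\end{example}

In this section and the next, we fix $m\geq4$, and $K$ denotes a field given by Lemma \ref{lemma field} for $G=A_m$. It has an extension of degree $m$, corresponding to a point stabilizer in $A_m$. We will use repeatedly that $A_m$ is transitive on the $j$-subsets of $[m]$ for every $j$.

\begin{lemma} \label{lemma actions}
Suppose that $\Gamma$ acts continuously and transitively on $s$ points, where $1<s\leq m$. Then either $(m,s)=(4,3)$, or $s=m$ and the induced permutation group is $A_m$.
\end{lemma}
\begin{proof}
The image in $A_m$ of a point stabilizer is a proper subgroup whose index divides $s$. Proper subgroups of $A_m$ have index at least $m$, except for the subgroup of index $3$ in $A_4$. Outside the exceptional case, we get $s=m$, and the stabilizer is the full preimage of a subgroup of index $m$. The action of $A_m$ on its cosets is faithful, by simplicity if $m\geq5$ and by inspection if $m=4$. Its image has index $2$ in $S_m$, so it is $A_m$.
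\end{proof}

\begin{lemma} \label{lemma split}
Let $X$ be an effective divisor of degree $m$, defined over $K$, on a Grassmannian. If $X$ has no $K$-point, then it is a sum of $m$ distinct components of degree $1$, which $\Gamma$ permutes as $A_m$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma no fixed}, every orbit of components has size greater than $1$, and clearly at most $m$. For $m=4$, an orbit of size $3$ would leave exactly one further component, which would be fixed. Now apply Lemma \ref{lemma actions}.
\end{proof}

\begin{theorem} \label{th linear}
Let $L$ be any extension of degree $m$ of the field $K$. There is no $[m,k]$ MRD code over $L/K$ with $2\leq k\leq m-2$.
\end{theorem}
\begin{proof}
Let $\cC$ be such a code, and set $t=m-k$. By Lemmas \ref{lemma weights} and \ref{lemma split}, the components of $X_\cC$ correspond to a $\Gamma$-invariant family of exactly $m$ subsets of $\Omega$ of size $t$. By Lemma \ref{lemma actions}, the group of $L/K$ is $A_m$. Hence this family contains all $t$-subsets. This is impossible, since $\binom{m}{t}>m$ for $2\leq t\leq m-2$.
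\end{proof}

Both hypotheses are optimal. The remaining dimensions always occur, and every extension of degree at most $3$ is an MRD extension.

\section{Fields without MRD Matrix Codes} \label{sec matrix}

In this section, we drop the linearity over an extension. We keep the field $K$ of Section \ref{sec linear} and assume that $m$ is \emph{even}. We will show that every MRD code in $K^{m\times m}$ of distance between $3$ and $m-1$ would have to be linear over some extension of degree $m$.

We begin with three-dimensional spaces of matrices. The use of the cokernel sheaf is classical, see \cite{beauville}.

\begin{lemma} \label{lemma net}
Let $\mathcal{A}\subseteq K^{m\times m}$ be a $3$-dimensional space whose non-zero elements are invertible. In the plane $\mathbb{P}(\mathcal{A}_{\al})$, the determinant cuts out $m$ distinct lines, no three of them concurrent. At the intersection of any two of them, the matrix has corank at least $2$.
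\end{lemma}
\begin{proof}
By Lemma \ref{lemma split}, the curve $X$ cut out by the determinant consists of $m$ distinct lines, permuted as $A_m$. If three were concurrent, then every three would be. All of them would then pass through one point, which would be a $K$-point of $X$.

The corank at a point is at most the multiplicity of $X$ there. Hence it is $1$ at the smooth points of $X$. The nodes are conjugate, so they all have the same corank. Assume that it is $1$ as well, and define $\mathcal{F}$ by the exact sequence
$$0\longrightarrow\cO(-1)^m\longrightarrow\cO^m\longrightarrow\mathcal{F}\longrightarrow0$$
given by $\mathcal{A}$. Locally, $\mathcal{F}$ is isomorphic to $\cO/(\det)$, so it is an invertible sheaf on $X$. As it is defined over $K$, it has the same degree $c$ on each of the $m$ conjugate lines. The exact sequence gives $\chi(\mathcal{F})=m$, whereas Riemann--Roch gives
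$$\chi(\mathcal{F})=mc+\chi(\cO_X)=mc+\frac{m(3-m)}{2}.$$
Therefore $c=(m-1)/2$, which is not an integer.
\end{proof}

Suppose now that $\cC\subseteq W\otimes U$ is a $K$-linear MRD code of distance $t+1$, with $2\leq t\leq m-2$. By Lemma \ref{lemma split}, we may write
$$\det\mu=h_1h_2\cdots h_m,$$
where the $h_i$ are linear forms in the Pl\"ucker coordinates that cut out distinct prime divisors $H_i$ on $Y_{\al}$.

\begin{lemma} \label{lemma corank}
The subscheme $Z_1$ of $Y_{\al}$ defined by $h_1=0$ and $h_2\cdots h_m=0$ is reduced, and $\mu$ has corank at least $2$ at each of its points.
\end{lemma}
\begin{proof}
The Grassmannian contains two families of planes
$$\Pi=\{\Lambda\mid\Lambda_0\subseteq\Lambda\subseteq\Lambda_1\},$$
where $(\dim\Lambda_0,\dim\Lambda_1)$ is $(t-1,t+2)$ or $(t-2,t+1)$. Let $\Lambda_0$ and $\Lambda_1$ be $K$-rational. We first describe $\mu$ on $\Pi$ by a space of $m\times m$ matrices.

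In the first family, $V'=V/\mu(\Lambda_0\otimes U)$ has dimension $m$. Each $w\in\Lambda_1/\Lambda_0$ gives a map $U\to V'$, sending $u$ to the class of $w\otimes u$. For $w\neq0$, its corank is that of $\mu$ at $\Lambda_0+\langle w\rangle$.

In the second family, $\cC'=\cC\cap(\Lambda_1\otimes U)$ has dimension $m$, because $\Lambda_1\otimes U$ maps onto $V$. Each linear form $\varphi$ on $\Lambda_1/\Lambda_0$ gives a map $\varphi\otimes1:\cC'\to U$. For $\varphi\neq0$, its corank is that of $\mu$ at $\ker\varphi\subseteq\Lambda_1$.

In both cases, these statements remain true over $K^{\al}$, and Lemma \ref{lemma net} applies. Hence the forms $h_i$ restrict on $\Pi$ to the equations of $m$ distinct lines, no three of them concurrent. Consequently, at a point of $\Pi\cap H_1\cap H_j$, with $j\neq1$:
\begin{itemize}
\item $\mu$ has corank at least $2$;
\item $H_1$ and $H_j$ meet transversally, and no other $H_i$ passes through the point.
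\end{itemize}

Let $Z$ be a component of some $H_1\cap H_j$. It has codimension $2$. The classes of the two families of planes generate the Chow group of two-dimensional cycles of $Y_{\al}$. Since $Z$ has positive degree, it has non-zero intersection number with one of the families, and so it meets every plane of that family.

A proper closed subset of $Z$ has codimension at least $3$ in the homogeneous variety $Y_{\al}$. By a dimension count, it misses a general plane of the family. The $K$-rational planes are dense in the family, because it is a flag variety and $K$ is infinite. Therefore the points of $Z$ that lie on $K$-rational planes are dense in $Z$.

Having corank at least $2$ is a closed condition, so it holds on all of $Z$. Moreover, $Z_1$ is generically reduced along $Z$. Being a local complete intersection, $Z_1$ has no embedded components, and hence it is reduced.
\end{proof}

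We also need that
\begin{equation} \label{eq cohomology}
H^1(Y_{\al},\cS)=0\qquad\text{and}\qquad\End(\cS)=K^{\al}.
\end{equation}
Let $\mathcal{Q}$ be the tautological quotient bundle. The first equality follows from the sequence $0\to\cS\to W_{\al}\otimes\cO\to\mathcal{Q}\to0$, together with $H^0(\mathcal{Q})=W_{\al}$ and $H^1(\cO)=0$. For the second, $H^0(\cS^*)=W_{\al}^*$ shows that an endomorphism of $\cS$ comes from an endomorphism of $W_{\al}$. The latter preserves every $t$-dimensional subspace, so it is a scalar.

\begin{theorem} \label{th matrix}
Let $m\geq4$ be even. The field $K$ has an extension of degree $m$, but there is no $K$-linear MRD code in $K^{m\times m}$ of distance $d$ with $3\leq d\leq m-1$.
\end{theorem}
\begin{proof}
Let $\cC$ be such a code, with $t=d-1$ and notation as above. Consider the $K$-algebra
$$A=\{Q\in\End(U)\mid(1\otimes Q)\,\cC\subseteq\cC\}.$$
We prove two claims.

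1) \emph{$A$ contains a non-scalar element.} Since $A$ is defined by linear equations over $K$, it suffices to find one in $A_{\al}$. Let
$$\mathcal{E}=\mathcal{H}om(V_{\al}\otimes\cO,\ \cS\otimes U_{\al}).$$
The adjugate $\adj\mu$ is a section of $\mathcal{E}(m)$. It vanishes exactly where $\mu$ has corank at least $2$. By Lemma \ref{lemma corank}, it vanishes on the scheme $Z_1$. Hence
$$(\adj\mu)|_{H_1}=h_2\cdots h_m\,\rho_0$$
for a section $\rho_0$ of $\mathcal{E}(1)|_{H_1}$. We have $\rho_0\neq0$, because $\det\mu$ vanishes to order one along $H_1$, so that the corank is $1$ at a general point of $H_1$.

By (\ref{eq cohomology}), $H^1(\mathcal{E})=0$. Thus $\rho_0$ extends to a section $\rho$ of $\mathcal{E}(1)$ on $Y_{\al}$. The products of $\mu$ and $\adj\mu$, in either order, vanish on the integral scheme $H_1$. Hence so do $\mu\rho$ and $\rho\mu$. Dividing by $h_1$ and using (\ref{eq cohomology}) again, we obtain constant maps $P\in\End(V_{\al})$ and $Q\in\End(U_{\al})$ with
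$$\mu\rho=h_1P\qquad\text{and}\qquad\rho\mu=h_1(1\otimes Q).$$
Computing $\mu\rho\mu$ in both ways gives $\mu(1\otimes Q)=P\mu$. The spaces $\Lambda\otimes U_{\al}$ span $W_{\al}\otimes U_{\al}$, so the same identity holds for the quotient map onto $V_{\al}$. Its kernel $\cC_{\al}$ is therefore preserved by $1\otimes Q$, that is, $Q\in A_{\al}$.

Suppose that $Q$ is a scalar. At a general point of $H_2$, the map $\mu$ is singular and $h_1\neq0$, which forces $Q=0$. Then $\rho\mu=0$. Since $\mu$ is generically invertible, $\rho=0$, contradicting $\rho_0\neq0$.

2) \emph{Every non-zero $Q\in A$ is invertible.} For a subspace $U'\subseteq U$, the Singleton bound gives
$$\dim\big(\cC\cap(W\otimes U')\big)\leq m\max\{0,\dim U'-t\}.$$
Suppose that $Q$ has rank $r$, with $0<r<m$. The image and the kernel of $1\otimes Q$ on $\cC$ lie in $W\otimes QU$ and $W\otimes\ker Q$, respectively. Since $\dim\cC=m(m-t)$, we get
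$$m-t\leq\max\{0,r-t\}+\max\{0,m-r-t\}.$$
This is false, because $0<t<m$ and $0<r<m$.

By 1) and 2), $A$ contains a field $L=K[Q]$ that is larger than $K$. As $U$ is a vector space over $L$, the degree $[L:K]$ divides $m$. By Lemma \ref{lemma actions}, it equals $m$. Hence $U\cong L$, and the transpose of $\cC$ is an $[m,m-t]$ MRD code over $L/K$. This contradicts Theorem \ref{th linear}.
\end{proof}

Therefore, the cyclicity hypothesis in the existence theorem of \cite{guralnick,roth96,alr} may be relaxed, by Theorems \ref{th lift} and \ref{th dihedral}, but it cannot be removed.

\section{Applications} \label{sec applications}

The counterexamples above are infinite algebraic extensions of $\mathbb{Q}$. In this section, we apply Theorem \ref{th lift} to more familiar fields.

\subsection{Global Fields}

\begin{corollary}
Let $L/K$ be a separable extension of global fields with group $G$. If some element of $G$ has a cycle of length $n$, then $[n,k]$ MRD codes over $L/K$ exist for all $k\in[n]$. In particular, $L/K$ is an MRD extension if $m$ is prime, if $G=S_m$, or if $G=A_m$ with $m$ odd.
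\end{corollary}
\begin{proof}
By the Chebotarev density theorem, some prime of $L$ has residue degree $n$ over $K$. Its residue field extension is an extension of finite fields, hence cyclic. Apply Theorem \ref{th lift} with $\ell=1$. In the three special cases, $G$ contains an $m$-cycle.
\end{proof}

Thus an extension of prime degree $m\geq5$ with group $A_m$ is always an MRD extension over a number field. By Theorem \ref{th prime}, it never is over a perfect PAC field. So the existence of MRD codes is not determined by the Galois group alone.

\subsection{Local Fields and Kummer Extensions}

\begin{corollary}
The following are MRD extensions:
\begin{enumerate}
\item Every finite extension of a non-archimedean local field with residue field $\mathbb{F}_q$, provided that its ramification index is at most $q-1$.
\item $K(\pi^{1/m})/K$, where $\pi$ is a uniformizer of a discrete valuation on $K$ whose residue field has more than $m$ elements.
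\item $F(z_1,\ldots,z_r)/F(z_1^{m_1},\ldots,z_r^{m_r})$, where $z_1,\ldots,z_r$ are indeterminates and $|F|>m=m_1\cdots m_r$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Item 1, we have $ef=m$ and the residue extension is cyclic. In Item 2, we have $e=m$ and $f=1$. The same holds in Item 3 for the lexicographic monomial valuation with values in $\mathbb{Z}^r$. In each case, apply Theorem \ref{th lift} with $\ell=e$.
\end{proof}

Item 2 shows that the Singleton bound is attained for all parameters over $\mathbb{R}((z))$, although this field has no cyclic extension of degree greater than $2$. If $F$ contains a primitive $m$th root of unity, the extension in Item 3 is Galois with group $\mathbb{Z}/m_1\times\cdots\times\mathbb{Z}/m_r$. Hence every finite abelian group is the Galois group of an MRD extension. These Kummer extensions lie in the setting of \cite{acln}, and over them Definition \ref{def lift} gives explicit codes of optimal distance in every dimension.

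\end{document}
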